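\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathcal{S}^{N-1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[]{The Harnack inequality for nonlocal extremal operators and Besicovitch sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the optimal Harnack inequality for a class of rotation invariant nonlocal Bellman operators with singular kernels, which includes the fractional truncated Laplacians and the extremal operators of the class of symmetric stable operators. Optimality follows from an approximation theorem, proved by means of Besicovitch sets: every smooth nonnegative supersolution is a uniform limit of uniformly bounded nonnegative solutions.
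\end{abstract}
\maketitle

\section{Introduction}
Let $s\in(0,1)$ and $N\ge2$. Up to a constant, the fractional Laplacian $-(-\Delta)^s$ is the average over all unit vectors $\xi\in\R^N$ of the one dimensional operators
\[
\I_\xi u(x)=C_s\int_0^{+\infty}\frac{\delta(u,x,\tau\xi)}{\tau^{1+2s}}\,d\tau,
\qquad \delta(u,x,y)=u(x+y)+u(x-y)-2u(x).
\]
Averaging with an arbitrary finite measure $\mu$ on the sphere gives the general symmetric stable operator $\I_\mu=\int\I_\xi\,d\mu(\xi)$. To a compact, rotation invariant family $\K$ of nonzero measures we associate the extremal operators
\[
\M^+u=\sup_{\mu\in\K}\I_\mu u,\qquad \M^-u=\inf_{\mu\in\K}\I_\mu u .
\]
Sums of Dirac masses at $k$ orthonormal vectors give the fractional truncated Laplacians $\I_k^\pm$. Uniform measures on the unit spheres of $k$-dimensional subspaces give the operators $\J_k^\pm$. Both families were introduced by Birindelli, Galise and Topp \cite{BGT}, and intermediate ones by Schiera \cite{S}. The family
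\begin{equation}\label{pucci}
\Big\{\mu:\ \mu(\Sp)\le\Lambda,\quad \int|e\cdot\xi|^{2s}\,d\mu(\xi)\ge\lambda\ \text{ for all } e\in\Sp\Big\}
\end{equation}
gives the Pucci operators of the class of uniformly elliptic stable operators, see \cite{FR}.

Birindelli, Galise and Schiera \cite{BGS} proved the comparison principle for $\I_k^\pm$, and the strong minimum principle and a Hopf lemma for $\I_k^+$ and $\I_N^-$. They also observed that the arguments leading to the Harnack inequality in the theory of Caffarelli and Silvestre \cite{CS} are not available in this setting. Our aim is to decide which Harnack inequality is true. For $\vartheta\in(0,1]$, we say that $\M^\pm$ satisfies $(H_\vartheta)$ if there is a constant $C$ such that
\begin{equation}\tag{$H_\vartheta$}
\sup_{B_{1/2}}u\le C\Big(\inf_{B_{1/2}}u\Big)^{\vartheta}\,\|u\|_{L^\infty(\R^N)}^{1-\vartheta}
\end{equation}
for every bounded continuous $u\ge0$ on $\R^N$ that solves $\M^\pm u=0$ in $B_1$. The classical Harnack inequality is $(H_1)$.

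When the kernels are comparable to that of the fractional Laplacian, $(H_1)$ holds \cite{BL,CS}. For singular kernels, the results we know of concern linear equations. Bogdan and Sztonyk \cite{BS} characterized the operators $\I_\mu$ that satisfy $(H_1)$ by a Kato type condition, and Bass and Chen \cite{BC} gave a direct counterexample for $\sum_i\I_{e_i}$. The linear obstruction is an exterior datum that can be reached in one jump only from a thin tube. It does not settle the nonlinear problem, in which the directions of the jumps may be turned towards the datum from every point. Moreover, when $N=2$ and $s>\frac12$ the condition of \cite{BS} is automatic, so there is no linear obstruction at all.

The answer is expressed through the exponent of the fundamental solution,
\[
\gamma^\pm=\inf\{\gamma>0:\ \M^\pm|x|^{-\gamma}>0\text{ in }\R^N\setminus\{0\}\},
\qquad \vartheta^\pm=\frac{2s}{2s+\gamma^\pm}.
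\]
Apart from some degenerate cases, in which no $(H_\vartheta)$ is true, we show that $(H_\vartheta)$ holds for all $\vartheta<\vartheta^\pm$. Our main result, Theorem \ref{main}, is that this threshold is optimal in the presence of lower dimensional diffusion. For $\M^+$ the assumption is that, for some $k$, a measure of $\K$ gives positive mass to a $k$-dimensional subspace, while none is concentrated on such a subspace. In that case the classical Harnack inequality holds if and only if
\begin{equation}\label{criterion}
\min_{\mu\in\K}\int\cos(2s\arcsin\xi_1)\,d\mu(\xi)<0 .
\end{equation}

In particular, among the operators $\I_k^\pm$, the classical inequality holds only for $\I_1^+$ with $s>\frac12$. It fails for the uniformly elliptic operators $\I_N^\pm$ for every $N$ and $s$. Corollary \ref{trunc} gives the exact range of $\vartheta$ in all cases. Criterion \eqref{criterion} also shows that $-(-\Delta)^s+a\,\I_1^+$ violates $(H_1)$ for all small $a>0$, although it satisfies $(H_1)$ for $a=0$ and, if $s>\frac12$, for large $a$. In contrast, $\J_k^+$ with $k<N$ satisfies $(H_1)$ exactly when $s>\frac12$, see Theorem \ref{plane}. This bears on the question, raised in \cite{BGT}, of which of $\I_k^+$ and $\J_k^+$ is the better nonlocal version of the truncated Laplacian.

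Optimality comes from an approximation theorem, Theorem \ref{approx}: \emph{every smooth nonnegative supersolution in a ball is there the uniform limit of solutions that are nonnegative and uniformly bounded in $\R^N$.} Dipierro, Savin and Valdinoci \cite{DSV} proved that all smooth functions are locally $s$-harmonic up to a small error. In their theorem neither the sign nor a uniform bound can be kept, because of the Harnack inequality and of interior regularity. Here both are kept.

The reason is geometric. A small ball can be covered by lines whose union, away from the ball, has arbitrarily small measure in a given bounded region. This is the phenomenon behind the sets of Besicovitch and Nikodym, see \cite{D,Fa}, and behind Fefferman's counterexample for the ball multiplier \cite{Fe}. An exterior datum placed on these lines acts as a source located in the small ball. To exploit this we must also control all the \emph{other} lines, since the operator optimizes over directions. We must then show that the small exceptional set is negligible for a possibly degenerate equation. We do so by making the construction periodic and using a corrector, as in homogenization.

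\vspace{0.3cm}
\noindent The plan of the paper is the following.

Section \ref{sec:prelim} fixes the setting and solves the Dirichlet problem in a ball. Section \ref{sec:radial} deals with radial barriers.

Section \ref{sec:besi} contains the geometric construction, and Section \ref{sec:approx} the approximation theorem.

In Section \ref{sec:holder} we prove an auxiliary H\"older estimate.

The optimal Harnack inequality is obtained in Section \ref{sec:harnack}, and the operators $\J_k^+$ are treated in Section \ref{sec:plane}.

\section*{Notations}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cp{0.78\textwidth}}
$B_r(x)$, $B_r$ & open ball of radius $r$ and center $x$, respectively $0$\\
$\Sp$ & unit sphere; measures on it are also regarded as measures on $\R^N$\\
$\hat x$ & $x/|x|$, and any unit vector if $x=0$\\
$C_s$ & the constant for which $\I_\xi$ has symbol $\eta\mapsto-|\xi\cdot\eta|^{2s}$\\
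$\omega_V$ & uniform probability measure on the unit sphere of the subspace $V$\\
$O\mu$ & image of the measure $\mu$ under $O\in O(N)$\\
$C_b(\R^N)$ & bounded continuous functions\\
$\{\sigma\}$ & fractional part of $\sigma\in\R$
\end{tabular}

\section{Preliminaries}\label{sec:prelim}
Throughout the paper, $\K$ is a nonempty set of finite nonnegative measures on $\Sp$ which is weakly compact, is invariant under $O(N)$, and does not contain $0$. The total masses are therefore bounded away from zero, and we call $\Lambda$ the largest one. Unless otherwise stated, the positive constants $c,C$ depend only on $N$, $s$, $\K$ and the exponents involved. We set
\begin{align*}
\underline k&=\min\{\dim V:\ \mu(V)>0\text{ for some }\mu\in\K\},\\
\overline k&=\min\{\dim V:\ \mu(\R^N\setminus V)=0\text{ for some }\mu\in\K\},
\end{align*}
where $V$ runs over linear subspaces. Thus $1\le\underline k\le\overline k\le N$, and $\overline k=N$ means uniform ellipticity. By compactness,
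\begin{equation}\label{transv}
\int\dist(\xi,V)^2\,d\mu(\xi)\ge c\qquad\text{if }\mu\in\K,\ \dim V<\overline k .
\end{equation}
If $\dim V\ge\overline k$, some $\mu\in\K$ is concentrated on $V$. Averaging it over the rotations that preserve $V$, we get
\begin{equation}\label{average}
\M^-u\le\mu(\Sp)\,\I_{\omega_V}u\le\M^+u .
\end{equation}

The hypotheses under which our estimates are optimal are, for $\M^+$ and $\M^-$ respectively:
\begin{enumerate}
\item[$(A^+)$] $\underline k<\overline k$;
\item[$(A^-)$] $\overline k=N$, and the measures of $\K$ that are concentrated on finitely many hyperplanes through the origin are dense in $\K$.
\end{enumerate}

\begin{remark}
For $\I_k^\pm$ one has $\underline k=1$ and $\overline k=k$. So $(A^+)$ holds if $k\ge2$, and $(A^-)$ holds if $k=N$. The operators of \cite{S} with at least two blocks also satisfy $(A^+)$. Both hypotheses hold for \eqref{pucci} as soon as some measure satisfies the two inequalities there strictly, because the finitely supported measures are then dense in the family. For $\J_k^\pm$ one has $\underline k=\overline k=k$.
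\end{remark}

\begin{definition}
A bounded upper semicontinuous function $u$ on $\R^N$ satisfies $\M^\pm u\ge f$ in an open set $\Omega$, in the viscosity sense, if the following holds. Whenever $x_0\in\Omega$ and $\varphi\in C^2(\overline B_\rho(x_0))$ touches $u$ from above at $x_0$, the function $\Theta$ equal to $\varphi$ in $\overline B_\rho(x_0)$ and to $u$ elsewhere satisfies $\M^\pm\Theta(x_0)\ge f(x_0)$. We call $u$ a subsolution. Supersolutions are defined symmetrically, and solutions are the functions that are both.
\end{definition}

\begin{remark}\label{touch}
As in \cite{BGS}, it suffices to consider small $\rho$ and strict contact. If $u$ is a subsolution, $w\ge u$ in $\R^N$, $w(x_0)=u(x_0)$ and $w$ is $C^2$ near $x_0\in\Omega$, then $\M^\pm w(x_0)\ge f(x_0)$. The symmetric statement holds for supersolutions.
\end{remark}

\begin{remark}\label{semicont}
Let $\Theta$ be bounded and upper (lower) semicontinuous in $\R^N$, and $C^2$ in $\Omega$. By Fatou's lemma, $(x,\xi)\mapsto\I_\xi\Theta(x)$ is upper (lower) semicontinuous in $\Omega\times\Sp$, see \cite[Proposition 3.1]{BGS}. By monotone approximation with continuous functions, the same is true of $(x,\mu)\mapsto\I_\mu\Theta(x)$. Since $\K$ is compact, it is also true of $\M^\pm\Theta$.
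\end{remark}

We shall use the known fact that $\I_\xi(R^2-|x|^2)_+^s$ is equal in $B_R$ to a negative constant depending only on $s$, see \cite[Section 4]{BGS}. We put $b(x)=(1-|x|^2)^s_+$. The next proof adapts those in \cite{BGS,CIL}.

\begin{proposition}\label{dirichlet}
Let $\Psi\in C_b(\R^N)$ be $C^2$ near $\overline B_1$.
\begin{enumerate}
\item[(i)] If $u_1$ is a subsolution and $u_2$ a supersolution of $\M^\pm u=0$ in $B_1$, and $u_1\le\Psi\le u_2$ outside $B_1$, then $u_1\le u_2$.
\item[(ii)] There is $u\in C_b(\R^N)$ with $\M^\pm u=0$ in $B_1$ and $u=\Psi$ outside $B_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $U_i=u_i-\Psi$ and suppose that $D=\sup(U_1-U_2)>0$. The function $U_1(x)-U_2(y)-n|x-y|^2$ attains its maximum, which is at least $D$, at some $(x_n,y_n)$. Along a subsequence, $x_n$ and $y_n$ tend to a point where $U_1-U_2\ge D$, hence to a point of $B_1$. The difference $\delta(U_1,x_n,h)-\delta(U_2,y_n,h)$ is nonpositive for all $h$, and it is at most $-2D$ for $|h|\ge2$. Test $u_1$ with $\Psi+n|\cdot-y_n|^2$ and $u_2$ with $\Psi-n|x_n-\cdot|^2$, up to constants. Subtracting and letting $\rho\to0$, we get
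\[
0\le\Lambda\max_\xi|\I_\xi\Psi(x_n)-\I_\xi\Psi(y_n)|-cD .
\]
This is false for large $n$, by Remark \ref{semicont}.

(ii) For large $A$, the function $\Psi-Ab$ is a subsolution and $\Psi+Ab$ is a supersolution. Let $u$ be the supremum of the subsolutions lying between them, and let $u^*,u_*$ be its semicontinuous envelopes.

Let $\varphi$ touch $u^*$ strictly from above at $x_0\in B_1$ in $B=\overline B_\rho(x_0)$, and let $\Theta$ be the associated function. There are $x_n\to x_0$ and $a_n\to0$ such that $\Theta+a_n\mathbf 1_B$ touches one of those subsolutions from above at $x_n$. Hence $\M^\pm\Theta(x_n)\ge-C\rho^{-2s}|a_n|$, and $\M^\pm\Theta(x_0)\ge0$ by Remark \ref{semicont}. So $u=u^*$ is a subsolution.

Suppose that $u_*$ is not a supersolution. Then, for a strict contact from below at some $x_0\in B_1$, we have $\M^\pm\Theta\ge a_0>0$ near $x_0$, again by Remark \ref{semicont}. For small $a>0$, the function $\max\{u,\Theta+a\mathbf 1_B\}$ differs from $u$ only near $x_0$, and it is a subsolution by Remark \ref{touch}. It lies below $\Psi+Ab$ by (i) and exceeds $u$ somewhere, a contradiction. Finally, (i) gives $u^*\le u_*$.
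\end{proof}

\section{Radial functions}\label{sec:radial}
For $\gamma>-2s$ let $\Phi_\gamma(\varrho)=(\varrho^{-\gamma}-1)/\gamma$, with $\Phi_0(\varrho)=-\log\varrho$. We also write $\Phi_\gamma(x)$ for $\Phi_\gamma(|x|)$. For $|t|\le1$ define
\[
\kappa_\gamma(t)=C_s\int_0^{+\infty}\frac{\Phi_\gamma(\sqrt{1+2t\tau+\tau^2})+\Phi_\gamma(\sqrt{1-2t\tau+\tau^2})}{\tau^{1+2s}}\,d\tau .
\]
This is finite, except that $\kappa_\gamma(\pm1)=+\infty$ for $\gamma\ge1$. If $r\ge0$ and $\varrho=\varrho(x)=\sqrt{|x|^2+r^2}>0$, a change of variable gives
\begin{equation}\label{radial}
\I_\xi[\Phi_\gamma(\varrho)](x)=\varrho^{-\gamma-2s}\kappa_\gamma\Big(\frac{x\cdot\xi}{\varrho}\Big)\le\varrho^{-\gamma-2s}\kappa_\gamma(\hat x\cdot\xi).
\end{equation}
The inequality holds because $y\mapsto\Phi_\gamma(\sqrt y)$ is convex, so that $\kappa_\gamma$ is a nondecreasing function of $|t|$; compare \cite[Section 3]{BGT}. Where it is finite, $\kappa_\gamma(t)$ is strictly increasing in $\gamma$, as $\Phi_\gamma(\varrho)$ is for $\varrho\neq1$. It is also jointly continuous there, by dominated convergence. Moreover
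\begin{equation}\label{kappa0}
\kappa_0(t)=-\Gamma(2s)\cos(2s\arcsin t).
\end{equation}
Indeed, for $h>0$ we have $\log\sqrt{t^2+h^2}=\log h+\int_0^\infty e^{-h\eta}(1-\cos t\eta)\,\eta^{-1}d\eta$. Applying $-(-\partial_t^2)^s$ we obtain $\int_0^\infty e^{-h\eta}\eta^{2s-1}\cos t\eta\,d\eta=\Gamma(2s)\operatorname{Re}(h-it)^{-2s}$. It remains to take $t^2+h^2=1$, the case $|t|=1$ following by continuity.

Let
\[
c^+(\gamma)=\sup_{\mu\in\K}\int\kappa_\gamma(\xi_1)\,d\mu,\qquad c^-(\gamma)=\inf_{\mu\in\K}\int\kappa_\gamma(\xi_1)\,d\mu .
\]
Then $\M^\pm\Phi_\gamma=c^\pm(\gamma)|x|^{-\gamma-2s}$ and $\gamma^\pm=\inf\{\gamma>0:c^\pm(\gamma)>0\}$. The functions $c^\pm$ are nondecreasing, and they are continuous on $(-2s,1)$. Condition \eqref{criterion} says that $c^+(0)>0$.

\begin{remark}\label{gammas}
Since $|x|^{2s-N}$ is $s$-harmonic away from $0$, \eqref{average} gives $\gamma^+\le N-2s\le\gamma^-$. If $\underline k=1$, then $c^+(\gamma)\to+\infty$ as $\gamma\uparrow1$, so $\gamma^+<1$. If $\overline k=N$, then $\gamma^-<+\infty$. This follows from \eqref{transv}, because $\kappa_\gamma\ge\kappa_0$ for $\gamma>0$ and $\kappa_\gamma(t)\uparrow+\infty$ as $\gamma\to+\infty$ for $t\ne0$.
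\end{remark}

We shall need a bounded version of $\Phi_0$. For $0<r<1$ let
\begin{equation}\label{vr}
v_r(x)=\Big(\frac12\log\frac{4+r^2}{|x|^2+r^2}\Big)_++A\,(4-|x|^2)_+^s .
\end{equation}
Taking the positive part adds a function between $0$ and $\log_+(|x|/2)$. Hence, by \eqref{radial}, we can fix $A=A(s)$ so that
\begin{equation}\label{vrineq}
\I_\xi v_r(x)\le(|x|^2+r^2)^{-s}\kappa_0(\hat x\cdot\xi)\qquad\text{in }\overline B_1 .
\end{equation}
Note that $\|v_r\|_\infty=v_r(0)\ge\log(1/r)$, whereas $v_r\le C$ outside $B_{1/4}$.

The next estimate is of Hadamard type, in the spirit of \cite{CL,BGT}.

\begin{lemma}\label{hadamard}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\gamma>\gamma^\pm$;
\item[(b)] $\gamma=\gamma^\pm\in(0,1)$;
\item[(c)] $\gamma=\gamma^-$ and the operator is $\I_N^-$;
\item[(d)] $\gamma=0$ and $c^\pm(0)>0$.
\end{enumerate}
If $0\le u\in C_b(\R^N)$ and $\M^\pm u\le0$ in $B_1$, then
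\[
\inf_{B_{1/2}}u\ge c\,\rho^\gamma\inf_{B_\rho(x_0)}u\qquad\text{for }|x_0|\le\tfrac34,\ 0<\rho\le\tfrac18 .
\]
\end{lemma}
\begin{proof}
It suffices to prove the inequality with $B_{1/8}(x_0)$ in place of $B_{1/2}$. Indeed, it can then be iterated with $\rho=\frac1{16}$ along a chain of balls of bounded length.

In cases (a)--(c) we construct a bounded, continuous, radially nonincreasing $\phi$, smooth near $\{|x|\ge1\}$, such that
\[
\M^\pm\phi>0\ \text{ for }|x|\ge1,\qquad \phi(R)-\phi(2R)\ge cR^{-\gamma}\ \text{ for }R\ge1 .
\]

(a) Take $\phi=\phi_A=\min\{\Phi_\gamma,A\}$. As $A\uparrow\infty$, the continuous functions $\mu\mapsto\I_\mu\phi_A(e_1)$ increase to $\int\kappa_\gamma(\xi_1)d\mu$. Since $\K$ is compact, $\M^\pm\phi_A(e_1)>0$ for all large $A$. For $R\ge1$ we have $\phi_A(R\,\cdot)=R^{-\gamma}\phi_{A'}+\Phi_\gamma(R)$ with $A'\ge A$. So the inequality holds for all $|x|\ge1$.

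(b) Fix $\gamma'\in(\gamma,1)$. Since $c^\pm(\gamma)=0$ and $\kappa_{\gamma'}\ge\kappa_\gamma+c$, we have $\M^\pm(\Phi_\gamma+\Phi_{\gamma'})\ge c|x|^{-\gamma'-2s}$. Truncate $\Phi_\gamma+\Phi_{\gamma'}$ at its value on $\partial B_\eps$. For $|x|\ge1$ this lowers each $\I_\xi$ by at most $C\eps^{1-\gamma'}|x|^{-1-2s}$. For small $\eps$ the truncated function is the required $\phi$.

(c) By (b) we may assume $\gamma\ge1$. For $A\ge1$, the functions $\xi\mapsto\I_\xi\phi_A(e_1)$ are continuous, are bounded below by a constant $-C_0$, increase with $A$, and tend to $+\infty$ at $\xi=\pm e_1$. So there is $t_0<1$ such that, for large $A$, they exceed $NC_0$ for $|\xi_1|\ge t_0$, and they coincide with $\kappa_\gamma(\xi_1)$ for $|\xi_1|\le t_0$. Their sum over an orthonormal basis is positive if the basis contains a vector with $|\xi_1|\ge t_0$. Otherwise it is the limit, as $\gamma'\downarrow\gamma$, of the corresponding positive sums of $\kappa_{\gamma'}$. Thus $\I_N^-\phi_A\ge0$ at $e_1$, and by scaling for $|x|\ge1$. We obtain $\phi$ by adding to $\phi_A$ the function of case (a) for a larger exponent.

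Now let
\[
w(x)=\frac{\inf_{B_\rho(x_0)}u}{\sup\phi-\inf\phi}\Big(\phi\Big(\frac{x-x_0}{\rho}\Big)-\phi\Big(\frac1{4\rho}\Big)\Big).
\]
Then $w\le u$ in $\overline B_\rho(x_0)$ and outside $B_{1/4}(x_0)$. By Remark \ref{touch}, $w-u$ cannot have a positive maximum in the remaining annulus. So $u\ge w$, which gives the claim.

(d) Choose $\beta>0$ with $c^\pm(-\beta)>0$. The same argument in $B_{1/4}(x_0)\setminus\{x_0\}$ gives $u(x)\ge u(x_0)\big(1-(4|x-x_0|)^\beta\big)$.
\end{proof}

\section{Besicovitch sets}\label{sec:besi}
We first construct a periodic family of hyperplanes in $\R^k\times\R$. It covers everything above a given cube, and very little away from it. Formula \eqref{ell} below is a variant of the explicit constructions of Sawyer \cite{Sa} and Keich \cite{Ke}. The additional property that we need is (iii), which concerns arbitrary lines.

\begin{lemma}\label{besi}
Let $t_0\in\R^k$, $|t_0|\le1$, $r>0$, and
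\[
Q=\{t:|t-t_0|_\infty\le r\},\qquad D=\{t:|t|\le4\},\qquad A=\{t\in D:|t-t_0|_\infty\ge2r\}.
\]
There is $L>0$ with the following property. For every $\eta>0$ there are functions $G_0,F:\R^k\times\R\to[0,1]$, $1$-periodic in the last variable, with $G_0$ continuous, $F$ smooth and $F=1$ on $\{G_0>0\}$, such that:
\begin{enumerate}
\item[(i)] every point of $Q\times\R$ lies on the graph of an affine function $\ell$ such that $|\nabla\ell|\le L$ and $G_0=1$ in a neighborhood of the graph;
\item[(ii)] $\int_0^1F(t,y)\,dy\le\eta$ for all $t\in A$;
\item[(iii)] if $t\in D$, $y,a\in\R$, $e\in\R^k$ is a unit vector, and either $F(t,y)<1$ or $|a|\ge L+1$, then the set
\[
T=\{\tau\in\R:\ t+\tau e\in A,\ G_0(t+\tau e,y+a\tau)>0\}
\]
has measure at most $\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof the constants depend only on $k$ and $r$. For an affine function $p$ on $\R^k$ let $\|p\|=\max_D|p|+|\nabla p|$.

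\textit{Step 1.} There is a Lipschitz path $\lambda\in[0,3]\mapsto p^\lambda$ of affine functions such that:
\begin{itemize}
\item $p^0=1$, and the path is constant for $\lambda\in[1,2]$;
\item for $t\in Q$, the value $p^\lambda(t)$ is nondecreasing in $\lambda$;
\item for $t\in A$, it vanishes at some $\lambda\in[0,1]$ and at some $\lambda\in[2,3]$.
\end{itemize}

Indeed, the $2k$ functions $q(t)=r\pm(t-t_0)_i$ are nonnegative on $Q$, and at each point of $A$ one of them is at most $-r$. Start from an affine function that is positive on $D$. Add a growing multiple of one $q$, until the sum is negative on $D\cap\{q\le-r\}$. Then add a growing constant, until the sum is again positive on $D$. Doing this for each $q$ in turn gives the path on $[0,1]$, and repeating the procedure gives it on $[2,3]$. We call $L$ the Lipschitz constant of the path.

\textit{Step 2.} Construction of $G_0$ and $F$.

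Let $n\le m$ be large integers and $J=n+2m$. Divide $[0,1]$ into $n$ equal parts and $[1,3]$ into $2m$ equal parts. Let $p_0,\dots,p_J$ be the values of the path at the nodes. For $\sigma\in\R$ define the affine function
\begin{equation}\label{ell}
\ell_\sigma=\sigma+\sum_{i=1}^J2^{-i}\{2^i\sigma\}\,(p_i-p_{i-1}).
\end{equation}
Then $\ell_{\sigma+1}=\ell_\sigma+1$ and $\|\ell_\sigma-\sigma\|\le L$. If $0\le j\le J$ and $\sigma_j=2^{-j}\lfloor2^j\sigma\rfloor$, then
\[
\ell_\sigma-\ell_{\sigma_j}=(\sigma-\sigma_j)\,p_j+\sum_{i>j}2^{-i}\{2^i\sigma\}\,(p_i-p_{i-1}).
\]
Therefore, with $h_j=1/n$ for $j<n$ and $h_j=1/m$ for $j\ge n$,
\begin{equation}\label{key}
|\ell_\sigma(t)-\ell_{\sigma_j}(t)|\le2^{-j}\big(|p_j(t)|+Lh_j\big)\qquad\text{for }t\in D.
\end{equation}
The function $\rho(t,y)=\inf_\sigma|y-\ell_\sigma(t)|$ is Lipschitz, and $1$-periodic in $y$. Put $d=2^{-n}/n$ and $d'=2^{-J}/m$. Let $G_0=\min\{1,(2-2\rho/d')_+\}$. Let $F$ be smooth and periodic, with values in $[0,1]$, equal to $1$ on $\{\rho\le d\}$ and to $0$ on $\{\rho\ge2d\}$.

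\textit{Step 3.} Proof of (i) and (ii).

For $t\in Q$, the function $\sigma\mapsto\ell_\sigma(t)$ is piecewise affine and right continuous, and it tends to $\pm\infty$ as $\sigma\to\pm\infty$. All its jumps are downward, since $p_i(t)\ge p_{i-1}(t)$. Hence it takes any given value $y$, namely at $\sigma=\inf\{\sigma':\ell_{\sigma'}(t)\ge y\}$. This proves (i).

For $t\in A$ there is $j\le n$ with $|p_j(t)|\le L/n$. By \eqref{key}, every $y$ with $\rho(t,y)<2d$ is within $C2^{-j}/n$ of a point $\ell_\sigma(t)$ with $\sigma\in2^{-j}\Z$. There are at most $2^j$ such points modulo $1$. So $\int_0^1F(t,y)\,dy\le C/n$, and we fix $n$ so that (ii) holds.

\textit{Step 4.} Proof of (iii).

Note that $T\subset[-8,8]$. Consider the affine functions $q_\sigma(\tau)=y+a\tau-\ell_\sigma(t+\tau e)$, and let $j_0=n+m$. For each half-open dyadic interval $P$ of length $2^{-j_0}$, let $T_P$ be the set of those $\tau\in T$ for which $|q_\sigma(\tau)|<d'$ for some $\sigma\in P$. These sets cover $T$. The inequality defining $T_P$ forces $|\sigma-y|\le C(1+|a|)$. So at most $C(1+|a|)2^{j_0}$ of them are nonempty.

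Fix $P$ with $T_P\ne\emptyset$. By \eqref{key}, if $m$ is large,
\begin{equation}\label{small}
|q_\sigma(\tau)|\le C2^{-j_0}\le d/2\qquad\text{for all }\sigma\in P,\ \tau\in T_P .
\end{equation}
If $F(t,y)<1$, then $|q_\sigma(0)|>d$, and hence the slopes satisfy $|q_\sigma'|\ge d/16$ for $\sigma\in P$. In addition, one always has $|q_\sigma'|\ge|a|-L$. Under either assumption of (iii) we thus get
\begin{equation}\label{slope}
|q_\sigma'|\ge c\,d\,(1+|a|)\qquad\text{for all }\sigma\in P .
\end{equation}
By \eqref{small} and \eqref{slope}, $T_P$ has diameter at most $C2^{-j_0}/d=Cn2^{-m}$, which is less than $1/m$ for large $m$. By Step 1 there is then a single index $j\in[j_0,J]$ such that $|p_j(t+\tau e)|\le C/m$ for all $\tau\in T_P$. Using \eqref{key} again,
\[
T_P\subset\bigcup_{\sigma\in P\cap2^{-j}\Z}\{\tau:\ |q_\sigma(\tau)|\le C2^{-j}/m\}.
\]
There are $2^{j-j_0}$ sets in this union, so \eqref{slope} gives $|T_P|\le C2^{-j_0}/\big(md(1+|a|)\big)$. Summing over $P$, we find $|T|\le C/(md)$. As $d$ is already fixed, it suffices to take $m$ large.
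\end{proof}

From now on we fix a radial $\psi\in C_c^\infty(\R^N)$ with $0\le\psi\le1$ and $\psi\not\equiv0$, supported in $\{3\le|x|\le4\}$. For $x\in\overline B_1$ we have $c\le\I_\xi\psi(x)\le C_1$. For continuous $G\ge0$ we introduce the maximal function of Nikodym type
\[
\mathcal NG(x)=\max_{\xi\in\Sp}\I_\xi(\psi G)(x),\qquad x\in\overline B_1 .
\]
It is monotone and subadditive in $G$. Item (b) below says that, away from a given small ball, $\mathcal NG$ can be cancelled by a uniformly small corrector.

\begin{proposition}\label{block}
Let $V$ be a subspace with $1\le\dim V<\overline k$. Let $x_0\in\overline B_1$, $0<r\le\frac1{3N}$ and $\eta>0$. There are $G\in C(\R^N;[0,1])$ and $\phi\in C^2(\R^N)$, with $|\{\psi G>0\}|\le\eta$ and $\|\phi\|_\infty\le\eta$, such that for every $x\in\overline B_1$:
\begin{enumerate}
\item[(a)] if $|x-x_0|\le r$, there is $O\in O(N)$ with $\|O-I\|<\eta$ such that $G=1$ in a neighborhood of $(x+OV)\cap\overline B_4$;
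\item[(b)] $\M^+\phi(x)\le\eta$, and moreover $\M^+\phi(x)\le\eta-\mathcal NG(x)$ if $|x-x_0|\ge7Nr$;
\item[(c)] $\I_\xi(\psi G)(x)\le\eta$ if $\dist(\xi,V)\ge\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume $V=\R^k\times\{0\}$, and we write $x=(t,z)$, $x_0=(t_0,z_0)$, $\xi=(\xi',\xi'')$. Apply Lemma \ref{besi} with a parameter $\eta_0$, which will be a small constant multiple of $\eta$. Let $\zeta(z)$ be a continuous cutoff, equal to $1$ for $|z-z_0|\le2r$ and to $0$ for $|z-z_0|\ge3r$. Define
\[
G(x)=\zeta(z)\min_{1\le j\le N-k}G_0(t,z_j/\eps),
\]
where $\eps>0$ is small and is chosen last.

Let $|x-x_0|\le r$. By Lemma \ref{besi}(i) there are affine functions $\ell_j$, with the properties stated there, such that $\ell_j(t)=z_j/\eps$. The graph of $\eps(\ell_1,\dots,\ell_{N-k})$ is a $k$-plane through $x$ with slope $O(\eps)$. For small $\eps$, its part in $\overline B_4$ lies in $\{|z-z_0|<2r\}$. This proves (a).

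Where $\psi G>0$ we have $|z|\le2$, hence $|t|\ge2$ and $t\in A$, and also $F(t,z_1/\eps)=1$. So $|\{\psi G>0\}|\le C\eta_0$ by Lemma \ref{besi}(ii). Moreover, if $x\in\overline B_1$ and $(\psi G)(x+\tau\xi)>0$, then $2\le|\tau|\le5$ and $|\xi'|\ge\frac15$. We apply Lemma \ref{besi}(iii) with $y=z_j/\eps$, $e=\xi'/|\xi'|$ and $a=\xi_j''/(\eps|\xi'|)$, and obtain
\begin{equation}\label{lines}
\I_\xi(\psi G)(x)\le C\eta_0\quad\text{if, for some $j$,}\quad|\xi_j''|\ge(L+1)\eps\ \text{ or }\ F(t,z_j/\eps)<1 .
\end{equation}
This gives (c).

Let $\chi(t)$ be a smooth cutoff supported in $A$ and equal to $1$ on $\{|t|\le1,\ |t-t_0|_\infty\ge3r\}$. Put $E=\chi F$. We claim that
\begin{equation}\label{NG}
\mathcal NG(x)\le C\eta_0+C_1\min_jE(t,z_j/\eps)\qquad\text{if }x\in\overline B_1,\ |x-x_0|\ge7Nr .
\end{equation}
Suppose first that $|z-z_0|\ge4r$. Then a line through $x$ can meet $\{\psi G>0\}$ only if $|\xi''|\ge r/5$, and \eqref{lines} applies. Otherwise $|t-t_0|_\infty\ge3r$, so $\chi(t)=1$. In this case either \eqref{lines} applies, or the minimum in \eqref{NG} equals $1$. This proves the claim.

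By Lemma \ref{besi}(ii), the mean $\overline E(t)=\int_0^1E(t,y)\,dy$ is at most $\eta_0$. Using Fourier series in $y$, we find a smooth function $P(t,y)$, periodic in $y$ and compactly supported in $t$, with $(-\partial_y^2)^sP=E-\overline E$. By scaling,
\begin{align*}
\I_\xi\big[\eps^{2s}P(t,z_j/\eps)\big]&=C_s\int_0^{+\infty}\frac{\delta\big(P,(t,z_j/\eps),\tau(\eps\xi',\xi_j'')\big)}{\tau^{1+2s}}\,d\tau\\
&=-|\xi_j''|^{2s}\big(E(t,z_j/\eps)-\overline E(t)\big)+O(\eps^s),
\end{align*}
uniformly in $x$ and $\xi$. Indeed, replacing $\eps\xi'$ by $0$ changes the numerator by at most $C\|P\|_{C^2}\min\{\eps\tau^2,1\}$. By \eqref{transv}, we have $\int\sum_j|\xi_j''|^{2s}d\mu\ge c_0>0$ for all $\mu\in\K$. Hence the function
\[
\phi(x)=\frac{C_1}{c_0}\,\eps^{2s}\sum_jP(t,z_j/\eps)
\]
satisfies $\M^+\phi\le-C_1\min_jE(t,z_j/\eps)+C\eta_0+O(\eps^s)$. Together with \eqref{NG}, this gives (b). Finally, $\|\phi\|_\infty\le\eta$ for small $\eps$.
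\end{proof}

For $\M^-$ we must treat several hyperplanes with one and the same rotation.

\begin{corollary}\label{several}
Let $\overline k=N$, let $V=V_1\cup\dots\cup V_l$ be a union of hyperplanes through the origin, and let $x_0,r,\eta$ be as above. Then there are $G\in C(\R^N;[0,1])$ and $\phi\in C^2(\R^N)$, with $\|\phi\|_\infty\le\eta$, that satisfy (a) and (b).
\end{corollary}
\begin{proof}
We argue by induction on $l$. Let $G',\phi'$ correspond to $V'=V_1\cup\dots\cup V_{l-1}$ and $\eta/2$. Call a pair $(x,O)$ good if $\|O-I\|<\eta$ and $G'=1$ in a neighborhood of $(x+OV')\cap\overline B_4$. Good pairs form an open set. By compactness, there are $O_1,\dots,O_q$ and $\eta'>0$ with the following property: for each $x\in\overline B_1\cap\overline B_r(x_0)$ there is $j$ such that $(x,O)$ is good whenever $\|O-O_j\|<\eta'$.

Apply Proposition \ref{block} to each hyperplane $O_jV_l$ with parameter $\min\{\eta',\eta/(2q)\}$, obtaining $G_j$ and $\phi_j$. Set $G=\max\{G',G_1,\dots,G_q\}$ and $\phi=\phi'+\sum_j\phi_j$. Then (b) follows from the subadditivity of $\M^+$ and $\mathcal N$. Property (a) holds with $O=O'O_j$, where $j$ is the index associated with $x$ and $O'$ is the rotation provided for $G_j$.
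\end{proof}

\section{Approximation of supersolutions}\label{sec:approx}
\begin{theorem}\label{approx}
Fix a sign and assume $(A^\pm)$. Let $v\in C_b(\R^N)$ be $C^2$ near $\overline B_1$, with $\M^\pm v\le0$ in $B_1$. Let $H$ be the maximum of $|\I_\xi v(x)|$ over $\overline B_1\times\Sp$. Then there are $u_n\in C_b(\R^N)$ such that
\[
\begin{cases}
\M^\pm u_n=0&\text{in }B_1,\\
v\le u_n\le v+CH\psi&\text{in }\R^N\setminus B_1,
\end{cases}
\qquad u_n\to v\ \text{ uniformly in }\overline B_1 .
\]
If $v\ge0$, then $u_n\ge0$. For $\M^+$, the measure of $\{u_n\ne v\}\setminus B_1$ tends to zero.
\end{theorem}
\begin{proof}
If $H=0$ we take $u_n=v$. Otherwise we may assume $H=1$, by homogeneity. Fix $\alpha>0$. Choose $r\le\frac1{3N}$ so small that $\I_\xi v(x)$ and $\I_\xi\psi(x)$ change by at most $\alpha$ when $x\in\overline B_1$ and $\xi$ move by at most $7Nr$. Cover $\overline B_1$ with balls $B_r(x_i)$, where $x_i\in\overline B_1$ and $i=1,\dots,p$. Let $0<\eta\le\min\{r,\alpha/p\}$.

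In each of the two cases below we choose numbers $f_i\in[0,f_*]$, where $f_*$ depends only on $N,s,\K$. We also choose functions $G_i,\phi_i$, with $\|\phi_i\|_\infty\le\eta$, that satisfy (a) and (b) of Proposition \ref{block} with center $x_i$. We then put
\[
\phi=\Lambda f_*\sum_i\phi_i,\qquad I(x)=\{i:|x-x_i|<7Nr\},\qquad e(x)=\sum_{i\notin I(x)}\mathcal NG_i(x).
\]
It follows that
\begin{equation}\label{corr}
\|\phi\|_\infty\le C\alpha,\qquad\M^+\phi\le C\alpha-\Lambda f_*\,e\quad\text{in }\overline B_1 .
\end{equation}

\textit{Step 1.} The exterior datum for $\M^+$.

Fix a subspace $V$ of dimension $\underline k$. Some measure of $\K$ gives it positive mass. Since $\M^+v(x_i)\le0$, for a large enough $f_*$ the intermediate value theorem provides $f_i\in[0,f_*]$ with
\begin{equation}\label{fi}
\sup_{\mu\in\K}\Big(\I_\mu v(x_i)+f_i\int_V\I_\xi\psi(x_i)\,d\mu\Big)=0 .
\end{equation}
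Replace $V$ by $V_\eta=\{\xi:\dist(\xi,V)\le\eta\}$ in the bracket. We obtain upper semicontinuous functions of $\mu$ which decrease, as $\eta\downarrow0$, to the original one. Since $\K$ is compact, we can take $\eta$ so small that the new supremum is at most $\alpha$ for each $i$. Let $G_i,\phi_i$ be given by Proposition \ref{block}, and set
\[
g=\psi\max_if_iG_i .
\]
Note that $|\{g>0\}|\le\alpha$.

Let $x\in\overline B_1$. Choose $i$ with $|x-x_i|\le r$, and let $O$ be given by (a). Then $g\ge f_i\psi$ on $x+OV$. So, for every $\mu\in\K$,
\[
\I_{O\mu}(v+g)(x)\ge\int\I_{O\xi}v(x)\,d\mu+f_i\int_V\I_{O\xi}\psi(x)\,d\mu .
\]
By \eqref{fi} and the choice of $r$, we get $\M^+(v+g)(x)\ge-C\alpha$.

Now choose instead the index $i\in I(x)$ with the largest $f_i$. For $\xi\in V_\eta$ we have $\I_\xi g(x)\le f_i\I_\xi\psi(x)+f_*e(x)$. For $\xi\notin V_\eta$ we have $\I_\xi g(x)\le f_*p\eta$, by (c). The term $e(x)$ is cancelled by \eqref{corr}, and for every $\mu\in\K$ we find
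\[
\I_\mu(v+g+\phi)(x)\le\I_\mu v(x_i)+f_i\int_{V_\eta}\I_\xi\psi(x_i)\,d\mu+C\alpha\le C\alpha .
\]
We have shown that
\begin{equation}\label{plus}
\M^+(v+g)\ge-C\alpha,\qquad\M^+(v+g+\phi)\le C\alpha\qquad\text{in }B_1 .
\end{equation}

\textit{Step 2.} The exterior datum for $\M^-$.

For a large enough $f_*$, there are $f_i\in[0,f_*]$ with $\M^-(v+f_i\psi)(x_i)=0$. By $(A^-)$ there is $\mu_i\in\K$, concentrated on a finite union $W_i$ of hyperplanes, with $\I_{\mu_i}(v+f_i\psi)(x_i)\le\alpha$. Let $G_i,\phi_i$ be given by Corollary \ref{several} for $W_i$, and set
\[
g=\psi\Big(f_*-\max_i\,(f_*-f_i)G_i\Big).
\]

Let $x\in\overline B_1$. If $|x-x_i|\le r$ and $O$ is given by (a), then $g\le f_i\psi$ on $x+OW_i$. Hence
\[
\I_{O\mu_i}(v+g)(x)\le\I_{O\mu_i}(v+f_i\psi)(x)\le C\alpha .
\]
If instead $i\in I(x)$ is the index with the smallest $f_i$, then $g\ge f_i\psi-f_*\sum_{j\notin I(x)}\psi G_j$. By \eqref{corr}, for every $\mu\in\K$,
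\[
\I_\mu(v+g-\phi)(x)\ge\I_\mu(v+f_i\psi)(x_i)-C\alpha\ge-C\alpha .
\]
We have shown that
\begin{equation}\label{minus}
\M^-(v+g-\phi)\ge-C\alpha,\qquad\M^-(v+g)\le C\alpha\qquad\text{in }B_1 .
\end{equation}

\textit{Step 3.} Conclusion.

In both cases $g$ is continuous and $0\le g\le f_*\psi$. Let $u$ be the solution with exterior datum $\Psi=v+g$ given by Proposition \ref{dirichlet}. Subtract $C\alpha(1+b)$ from the first function in \eqref{plus} or \eqref{minus}, and add it to the second. For a suitable $C$ we obtain a subsolution below $\Psi$ and a supersolution above $\Psi$. By comparison, $|u-v|\le C\alpha$ in $\overline B_1$. If $v\ge0$, comparison with $0$ gives $u\ge0$. It remains to take $\alpha=1/n$.
\end{proof}

\begin{remark}
For any $\varphi\in C^2_c(\R^N)$, the function $v=\varphi-A\psi$ is a supersolution in $B_1$ when $A$ is large. Thus, under $(A^\pm)$, every $C^2$ function on $\overline B_1$ is the uniform limit there of a sequence of solutions which is bounded in $L^\infty(\R^N)$.
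\end{remark}

\section{H\"older estimates}\label{sec:holder}
We need a modulus of continuity, and any exponent will do. We use the method of Ishii and Lions \cite{IL}, developed for nonlocal equations in \cite{BCI} and, for one dimensional diffusions, in \cite{BGSi}. The first case below relies on the reflection coupling of \cite{LR}.

\begin{proposition}\label{holder}
Assume that $s>\frac12$ or $\overline k=N$. There is $\beta\in(0,1)$ with the following property. If $u\in C(\R^N)$, $0\le u\le1$, and $-A\le\M^\pm u\le A$ in $B_1$, then
\[
|u(x)-u(y)|\le L|x-y|^\beta\quad\text{for }x,y\in B_{1/4},\qquad L=L(N,s,\K,A).
\]
\end{proposition}
\begin{proof}
Replacing $u$ by $1-u$ if necessary, we may consider $\M^+$. Here $C$ may depend on $A$. Let $\chi\ge0$ be smooth, equal to $0$ in $B_{1/4}$ and to $1$ outside $B_{1/2}$, and let $U=u-\chi$. Suppose that $U(x)-u(y)-L|x-y|^\beta$ has a positive supremum. If $L$ is large, it is attained at a pair $x,y\in B_1$, and $a=x-y$ satisfies $0<|a|\le1$. For all $h,h'\in\R^N$,
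\begin{equation}\label{double}
U(x+h)-u(y+h')-U(x)+u(y)\le L\big(|a+h-h'|^\beta-|a|^\beta\big).
\end{equation}
Let $\I^\rho_\mu$ denote the operator $\I_\mu$ with the integration restricted to $\tau>\rho$. Since $a\ne0$, \eqref{double} provides smooth test functions at $x$ and at $y$. So for every small $\rho$ there is $\mu\in\K$ such that
\begin{equation}\label{visc}
\I_\mu^\rho U(x)-\I_\nu^\rho u(y)\ge-C\qquad\text{for all }\nu\in\K .
\end{equation}
We shall find $\nu$ for which the left hand side is at most $1-cL|a|^{\beta-2s}$. Since $\beta<2s$, this is a contradiction for large $L$.

\textit{Case 1: $s>\frac12$.} By \eqref{kappa0}, $\kappa_0(1)>0$. So we can fix $\beta\in(0,1)$ and $t_0<1$ with $\kappa_{-\beta}\ge c$ on $[t_0,1]$. Then $\I_n|\cdot|^\beta(a)\le-c|a|^{\beta-2s}$ for every unit vector $n$ in the cap $\{n\cdot\hat a\ge t_0\}$. Averaging over the cap, we find such an $n$ with $\int|\xi\cdot n|^{2s}d\mu\ge c$. Let $O$ be the reflection across $n^\perp$, and let $\nu=O\mu$. By \eqref{double},
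\[
\delta(U,x,\tau\xi)-\delta(u,y,\tau O\xi)\le L\,\delta\big(|\cdot|^\beta,a,2\tau(\xi\cdot n)n\big).
\]
So the left hand side of \eqref{visc} is at most $L\,\I_n|\cdot|^\beta(a)\int|2\xi\cdot n|^{2s}d\mu$, plus a term that tends to $0$ with $\rho$, uniformly in $\mu$ and $n$. This is the required bound.

\textit{Case 2: $\overline k=N$.} Take $\beta=s$ and $\nu=\mu$. Let $D_\xi(\tau)\le0$ be the left hand side of \eqref{double} for $h=h'=\tau\xi$. The left hand side of \eqref{visc} equals
\[
C_s\int\!\!\int_{|\tau|>\rho}D_\xi(\tau)\,|\tau|^{-1-2s}\,d\tau\,d\mu .
\]
The inner integral is even in $\xi$, so in estimating it we may assume $\theta=\xi\cdot\hat a\ge0$. Let $T>1$ and $J=[T|a|,2T|a|)$. Let $\pi:J\to J$ be the translation by $\theta|a|$ modulo $T|a|$, which preserves Lebesgue measure. We use \eqref{double} with $h=\tau\xi$ and $h'=\pi(\tau)\xi$. On a subset of $J$ of length $(T-\theta)|a|$ we have $|a+h-h'|=|a|\sqrt{1-\theta^2}$. On the rest we have $|h-h'|\le T|a|$. Hence
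\[
\int_JD_\xi\,d\tau\le L|a|^{1+\beta}\Big(T^\beta-\frac\beta2(T-1)\theta^2\Big).
\]
By \eqref{transv}, $\int\theta^2d\mu\ge c$. So we can fix $T$ such that the $\mu$-integral of the bracket is at most $-1$. Since $D_\xi\le0$, we may discard all $\tau\notin J$ and replace the kernel on $J$ by $(2T|a|)^{-1-2s}$. The required bound follows.
\end{proof}

\section{The optimal Harnack inequality}\label{sec:harnack}
We begin with two elementary counterexamples. Suppose that $\overline k<N$, and let $u$ depend only on $x_N$. Then
\[
\I_\mu u=\I_{e_N}u\int|\xi_N|^{2s}\,d\mu,
\]
and the last integral vanishes for some $\mu\in\K$. So $\M^-u=0$ where $\I_{e_N}u\ge0$, and $\M^+u=0$ where $\I_{e_N}u\le0$.

For large $A$, the function $u(x)=\sin^2x_N+A\psi(x_Ne_N)$ therefore solves $\M^-u=0$ in $B_1$. It vanishes at $0$, so it violates every $(H_\vartheta)$.

If $s\le\frac12$, then $\kappa_0\le0$. By \eqref{vrineq}, the function $u(x)=v_r(x_Ne_N)$ solves $\M^+u=0$ in $B_1$. As $r\to0$ we have $u(0)=\|u\|_\infty\to\infty$, while $\inf_{B_{1/2}}u$ stays bounded. Again no $(H_\vartheta)$ holds.

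These examples prove the first item of our main theorem.

\begin{theorem}\label{main}
Fix a sign, and let $\vartheta^\pm=2s/(2s+\gamma^\pm)$.
\begin{enumerate}
\item[(i)] If $\overline k<N$, and either the sign is $-$ or $s\le\frac12$, then $\M^\pm$ satisfies $(H_\vartheta)$ for no $\vartheta>0$.
\item[(ii)] In all other cases $\vartheta^\pm>0$, and $\M^\pm$ satisfies $(H_\vartheta)$ for every $\vartheta<\vartheta^\pm$. If $0<\gamma^\pm<1$, it also satisfies $(H_{\vartheta^\pm})$.
\item[(iii)] Under $(A^\pm)$, the inequality $(H_\vartheta)$ fails for every $\vartheta\in(\vartheta^\pm,1]$.
\item[(iv)] Under $(A^+)$, the operator $\M^+$ satisfies $(H_1)$ if and only if \eqref{criterion} holds. Under $(A^-)$, the operator $\M^-$ never satisfies $(H_1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(ii) We have $\vartheta^\pm>0$ by Remark \ref{gammas}. We prove $(H_\vartheta)$ for $\vartheta=2s/(2s+\gamma)$, where $\gamma$ is as in any of the cases (a)--(c) of Lemma \ref{hadamard}.

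Assume $\|u\|_\infty=1$. Let $T$ be the maximum of $(\frac34-|x|)^{2s}u(x)$ in $\overline B_{3/4}$, attained at $x_0$. We may assume $T>0$. Put
\[
S=u(x_0),\qquad d=\tfrac34-|x_0|,\qquad\rho=\tfrac18T^{1/(2s)}=\tfrac18\,d\,S^{1/(2s)}\le\tfrac d8 .
\]
Then $u\le4S$ in $B_{d/2}(x_0)$. Truncating $u$ at the level $4S$ thus changes each $\I_\xi$, at points of $B_\rho(x_0)$, by at most $Cd^{-2s}$. Hence the function
\[
\tilde u(y)=\min\Big\{\frac{u(x_0+\rho y)}{4S},1\Big\}
\]
satisfies $|\M^\pm\tilde u|\le C\rho^{2s}d^{-2s}/S\le C$ in $B_1$, in the viscosity sense. By Proposition \ref{holder}, $u\ge S/2$ in $B_{c\rho}(x_0)$. Since $S\ge T$, Lemma \ref{hadamard} yields
\[
\inf_{B_{1/2}}u\ge cS\rho^\gamma\ge c\,T^{1+\gamma/(2s)}\ge c\Big(\sup_{B_{1/2}}u\Big)^{1/\vartheta}.
\]

(iii) There is nothing to prove if $\gamma^\pm=0$. Let $0<\gamma<\gamma^\pm$, so that $c^\pm(\gamma)\le0$. For $0<r<1$ let
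\[
v(x)=r^{2s}\big(1+|x/r|^2\big)^{-\gamma/2}.
\]
By \eqref{radial}, $\M^\pm v\le0$. By scaling, $|\I_\xi v|\le C$ independently of $r$. Theorem \ref{approx} gives solutions $u_n$ converging to $v$ in $B_1$, with $0\le u_n\le C$ in $\R^N$ for large $n$, where $C$ does not depend on $r$. If $(H_\vartheta)$ holds, we obtain in the limit
\[
r^{2s}\le C\,r^{(2s+\gamma)\vartheta}\qquad\text{for all }r\in(0,1).
\]
Hence $\vartheta\le2s/(2s+\gamma)$, and we let $\gamma\uparrow\gamma^\pm$.

(iv) If $c^+(0)>0$, then $(H_1)$ follows by letting $\rho\to0$ in Lemma \ref{hadamard}(d). If $c^+(0)\le0$, the functions $v_r$ of \eqref{vr} are nonnegative supersolutions, by \eqref{vrineq}. By Theorem \ref{approx}, $(H_1)$ would give $\log(1/r)\le C$ for all $r\in(0,1)$, which is absurd. The statement on $\M^-$ follows from (iii), since $\gamma^-\ge N-2s>0$.
\end{proof}

For the fractional truncated Laplacians the answer is complete, endpoints included.

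\begin{corollary}\label{trunc}
Let $1\le k\le N$ and $\vartheta\in(0,1]$.
\begin{enumerate}
\item[(i)] If $s>\frac12$, then $\I_1^+$ satisfies the classical Harnack inequality.
\item[(ii)] The operators $\I_N^\pm$, for all $s$, and $\I_k^+$, for $1<k<N$ and $s>\frac12$, satisfy $(H_\vartheta)$ if and only if $\vartheta\le\vartheta^\pm$. In all these cases $0<\vartheta^\pm<1$.
\item[(iii)] In the remaining cases, $\I_k^\pm$ satisfies no $(H_\vartheta)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $\I_1^+$ with $s>\frac12$ we have $c^+(0)=-\Gamma(2s)\cos\pi s>0$, and Lemma \ref{hadamard}(d) gives (i).

For $t\ne0$ we have $\cos(2s\arcsin t)>1-2t^2$. The first coordinates $t_1,\dots,t_k$ of an orthonormal set satisfy $\sum t_i^2\le1$. So for $k\ge2$ we get $c^+(0)<0$, and $0<\gamma^+<1$ by Remark \ref{gammas}. Items (ii) and (iii) now follow from Theorem \ref{main}. For the endpoint of $\I_N^-$, recall that the proof of Theorem \ref{main}(ii) also covers case (c) of Lemma \ref{hadamard}.
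\end{proof}

\begin{remark}
In Corollary \ref{trunc}(ii), $\gamma^\pm$ are the exponents of the fundamental solutions of \cite{BGT}. By the computations in \cite[Section 3]{BGT}, they solve $\kappa_\gamma(1)+(k-1)\kappa_\gamma(0)=0$ and $\kappa_\gamma(1/\sqrt N)=0$, respectively.
\end{remark}

\begin{remark}
For $a>0$, the operator $-(-\Delta)^s+a\,\I_1^+$ has $\underline k=1$ and $\overline k=N$. We have $(-\Delta)^s\Phi_0(e_1)=2^{2s-1}\Gamma(s)\Gamma(\frac N2)/\Gamma(\frac N2-s)$. Hence this operator satisfies the classical Harnack inequality if and only if
\[
s>\frac12\qquad\text{and}\qquad a>\frac{\sqrt\pi\,\Gamma(\frac N2)}{\Gamma(\frac N2-s)\,\Gamma(s+\frac12)\,|\cos\pi s|}.
\]
\end{remark}

\section{Diffusion on a single plane}\label{sec:plane}
Hypothesis $(A^+)$ cannot be dropped from Theorem \ref{main}(iv). Indeed, \eqref{criterion} fails for $\J_k^+$ with $k\ge2$, because $\cos(2s\arcsin t)\ge1-2t^2$. Nevertheless, we have the following result.

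\begin{theorem}\label{plane}
Let $k=\overline k$, and assume that
\begin{equation}\label{dom}
\int h\,d\mu\le C\sup_{\dim V=k}\int h\,d\omega_V\qquad\text{for all }\mu\in\K,\ 0\le h\in C(\Sp).
\end{equation}
Then $\M^+$ satisfies $(H_1)$ if and only if $s>\frac12$ or $k=N$. In particular, this applies to $\J_k^+$.
\end{theorem}

The proof rests on a weak Harnack inequality along planes.

\begin{lemma}\label{weak}
Let $0\le u\in C_b(\R^N)$ satisfy $\M^+u\le0$ in $B_1$. Let $V$ be a subspace of dimension $l\ge\overline k$, and assume that $l=N$ or $s>\frac12$. Then
\[
\int_V\frac{u(y)}{(1+|y|)^{l+2s}}\,dy\le C\inf_{B_{1/2}}u .
\]
\end{lemma}
\begin{proof}
Adding a small constant, we may assume $u>0$. Write $x=(t,z)\in V\times V^\perp$, and let $m_V=\inf_{V\cap B_{1/2}}u$. Fix $\zeta\in C_c^\infty(B_{3/4})$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$. For $\eps\in(0,1)$ put $\zeta_\eps(t,z)=\zeta(t,z/\eps)$.

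Let $\lambda\le m_V$ be the largest number such that $u\ge\lambda\zeta_\eps$, and let $x_\eps=(t_\eps,z_\eps)\in B_{3/4}$ be a contact point. Then $|z_\eps|\le\eps$. Note that $|\I_{\omega_V}\zeta_\eps|\le C$ uniformly in $\eps$. Testing with $\lambda\zeta_\eps$ in small balls and using \eqref{average}, we get
\[
\int_V\frac{(u-\lambda\zeta_\eps)(x_\eps+y)}{|y|^{l+2s}}\,dy\le C\lambda .
\]
Hence $\int_Vu(t,z_\eps)(1+|t|)^{-l-2s}dt\le Cm_V$. Letting $\eps\to0$, we obtain the lemma with $m_V$ in place of $\inf_{B_{1/2}}u$. This settles the case $l=N$.

Let now $l<N$ and $s>\frac12$. Fix $\beta\in(0,1)$ with $\kappa_{-\beta}(1)>0$, and set
\[
w(t,z)=\zeta(2t,0)-A|z|^\beta .
\]
For large $A$ we have $\{w>0\}\subset B_{1/2}$. At a point with $0<|z|\le1$, let $W$ be spanned by $(0,z)$ and an $(l-1)$-dimensional subspace of $V$. Then $\I_{\omega_W}w\ge-C+cA|z|^{\beta-2s}>0$ for large $A$, so $\M^+w>0$ by \eqref{average}. On $V$, and wherever $w\le0$, we have $m_Vw\le u$. By Remark \ref{touch}, it follows that $m_Vw\le u$ everywhere. Thus $u\ge m_V/2$ in a ball $B_c$, and the case $l=N$ gives $m_V\le C\inf_{B_{1/2}}u$.
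\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Necessity follows from Theorem \ref{main}(i). For sufficiency we use a weighted maximum, as in \cite{CS}. Let $T$ be the maximum of $(1-|x|^2)^Nu(x)$ in $\overline B_1$. We may assume $T>0$, so that it is attained at some $x_0\in B_1$. Let $d=1-|x_0|$.

The function $T(1-|x|^2)^{-N}$ touches $u$ from above at $x_0$, and its Hessian is bounded by $Cu(x_0)d^{-2}$ in $B_{d/2}(x_0)$. For $\rho\le d/2$, the subsolution inequality gives
\[
c\,u(x_0)\rho^{-2s}\le Cu(x_0)d^{-2}\rho^{2-2s}+C\sup_{\mu\in\K}\int\!\!\int_{|\tau|>\rho}\frac{u(x_0+\tau\xi)}{|\tau|^{1+2s}}\,d\tau\,d\mu .
\]
Let $\rho$ be a small fixed multiple of $d$, so that the first term on the right is absorbed. We use \eqref{dom}, then Lemma \ref{weak} rescaled to $B_\rho(x_0)$, and finally Lemma \ref{weak} with $V=\R^N$:
\begin{align*}
u(x_0)&\le C\rho^{2s}\sup_{\dim V=k}\int_{V\setminus B_\rho}\frac{u(x_0+y)}{|y|^{k+2s}}\,dy\le C\inf_{B_{\rho/2}(x_0)}u\\
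&\le Cd^{-N}\int_{B_1}u\le Cd^{-N}\inf_{B_{1/2}}u .
\end{align*}
Therefore $\sup_{B_{1/2}}u\le CT\le Cd^Nu(x_0)\le C\inf_{B_{1/2}}u$.
\end{proof}

\begin{remark}
We do not determine the best $\vartheta$ for families that satisfy neither $(A^\pm)$ nor \eqref{dom}, such as the rotations of a Cantor measure on the circle. For them we only have Theorem \ref{main}(ii). We also leave open the endpoint $\vartheta=\vartheta^\pm$ when $\gamma^\pm\ge1$, except for $\I_N^-$. No uniformity of the constants as $s\to1$ is claimed.
\end{remark}

\end{document}
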